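\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\q{\mathfrak q}
\def\ep{\varepsilon}
\def\G{\mathcal G}

\begin{document}
\title[Exact rate for nonlocal diffusion on the half line]{The exact rate of convergence for a nonlocal diffusion equation on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_t=J*u-u$ in $\R_+$, with $u=0$ on the negative axis. Cort\'azar, Elgueta, Quir\'os and Wolanski found a profile that describes $u$ for large times at all spatial scales, when the probability density $J$ is smooth, even, unimodal and compactly supported and the datum has a finite second moment. We prove that this description holds for every $J$ with zero mean and finite variance, and every bounded datum with finite mass and first moment. For nonnegative solutions these conditions are necessary, and the error lies, for all large $t$, between two multiples of an explicit expression in the tails of $J$ and of the datum. The upper bound comes from a sharp estimate of the Dirichlet heat kernel, uniform in both space variables. We also obtain the second term of the expansion, and the corresponding local limit theorems for killed random walks with a bounded density.
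\end{abstract}

\maketitle

\section{Introduction}

We investigate the speed at which solutions of
\begin{equation}\label{eq:main}
\begin{cases}
u_t=J*u-u,&x\ge0,\ t>0,\\
u=0,&x<0,\ t>0,\\
u(x,0)=u_0(x),&x\ge0,
\end{cases}
\end{equation}
approach their asymptotic profile. The kernel $J$ is a probability density on $\R$. Except in Theorem~\ref{thm:nec}, we assume that
\begin{gather}
\int_\R zJ(z)\,dz=0,\qquad \q:=\frac12\int_\R z^2J(z)\,dz<\infty,\label{eq:HJ}\\
u_0\in L^\infty(\R_+)\cap L^1(\R_+,(1+x)\,dx).\label{eq:Hu}
\end{gather}
Thus $J$ need not be bounded, symmetric or compactly supported.

Functions on $\R_+=[0,\infty)$ are extended by zero inside convolutions. We write $Kf=(J*f)|_{\R_+}$ and $L=K-I$, so that $u(\cdot,t)=S(t)u_0$ with $S(t)=e^{tL}$. A dagger marks the objects associated with the reflected kernel $J^\dagger(z)=J(-z)$. In particular, $S^\dagger(t)$ is the transpose of $S(t)$.

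\medskip
\noindent\textsc{The local heat equation. }
Let $\Gamma_\q(x,t)=(4\pi\q t)^{-1/2}e^{-x^2/4\q t}$, and let $D_\q=\partial_x\Gamma_\q$ be the dipole. The Dirichlet problem for $u_t=\q u_{xx}$ in $\R_+$ is solved by the semigroup $T(t)$ with kernel
\[
G_t(x,y)=\Gamma_\q(x-y,t)-\Gamma_\q(x+y,t).
\]
Since $G_t(x,y)\approx-2yD_\q(x,t)$ for $y\ll\sqrt t$, its solutions behave like $-2D_\q\int yu_0$. The stationary solution $x$ appears here twice, as the shape of $u$ near the boundary and as the weight in a conserved quantity. For~\eqref{eq:main} these two roles are played by $\phi$ and $\phi^\dagger$, where $\phi$ is the unique locally bounded solution of
\begin{equation}\label{eq:stat}
L\phi=0\quad\text{in }\R_+,\qquad \phi(x)/x\to1\quad\text{as }x\to\infty.
\end{equation}

\medskip
\noindent\textsc{The known result. }
Put
\begin{gather*}
M=\int_0^\infty u_0\phi^\dagger,\qquad U(x,t)=-2M\frac{\phi(x)}xD_\q(x,t),\\
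E(t)=\sup_{x\ge0}\frac{t^{3/2}}{1+x}|u(x,t)-U(x,t)|.
\end{gather*}
The main theorem of Cort\'azar, Elgueta, Quir\'os and Wolanski~\cite{CEQW} states that $E(t)\to0$, provided that $J$ is smooth, even, nonincreasing in $\R_+$ and compactly supported, and that $u_0$ also has a finite second moment. It gives no rate for $E$. In the far field they obtain $t\|u+2MD_\q\|_\infty=O(t^{-1/4})$. Their proof combines odd reflections with barriers. They treat the line with a hole in~\cite{CEQW2}.

\medskip
\noindent\textsc{Main results. }
The rate is governed by
\begin{gather*}
\eta(R)=\int_\R z^2\min\Big\{1,\frac{|z|}R\Big\}J(z)\,dz,\\
\ep_0(t)=\int_0^\infty|u_0(y)|(1+y)\min\Big\{1,\frac{y^2}t\Big\}\,dy.
\end{gather*}
Both tend to zero at infinity, by dominated convergence. We use the weight $\rho_R(x)=\min\{1,(1+x)/R\}$.

\begin{teo}\label{thm:main}
Assume~\eqref{eq:HJ} and~\eqref{eq:Hu}.

{\rm(i)} For $t\ge1$ and $x\ge0$,
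\[
|u(x,t)-U(x,t)|\le C\big(\eta(\sqrt t)+\ep_0(t)\big)\frac{\rho_{\sqrt t}(x)}t.
\]
In particular, $E(t)\to0$.

{\rm(ii)} If $u_0\ge0$ and $u_0\not\equiv0$, then for all large $t$
\[
c\big(\eta(\sqrt t)+\ep_0(t)\big)\le E(t)\le C\big(\eta(\sqrt t)+\ep_0(t)\big).
\]
The constants $c,C>0$ depend on $J$ and $u_0$.
\end{teo}

Integrating by parts in $\eta$ and $\ep_0$, we obtain a characterization of the algebraic rates. It is analogous to Ibragimov's theorem~\cite{I} for the central limit theorem.

\begin{coro}
Under the assumptions of {\rm(ii)}, $\liminf_{t\to\infty}\sqrt t\,E(t)>0$. For $0<\alpha<1$, $E(t)=O(t^{-\alpha/2})$ if and only if
\[
\int_{|z|>R}z^2J+\int_R^\infty yu_0=O(R^{-\alpha}).
\]
Moreover, $E(t)=O(t^{-1/2})$ if and only if $\int|z|^3J<\infty$ and $\int_R^\infty yu_0=O(R^{-1})$.
\end{coro}

In the setting of~\cite{CEQW} the exact order is therefore $t^{-1/2}$. Our assumptions on the moments cannot be weakened.

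\begin{teo}\label{thm:nec}
Let $J$ be any probability density and $0\le u_0\in L^\infty(\R_+)$. There are $A,\mathfrak p>0$ such that $t\|u(\cdot,t)+AD_{\mathfrak p}(\cdot,t)\|_\infty\to0$ if and only if~\eqref{eq:HJ} and~\eqref{eq:Hu} hold and $u_0\not\equiv0$. In that case $\mathfrak p=\q$ and $A=2M$.
\end{teo}

Part (i) of Theorem~\ref{thm:main} follows from an estimate of the heat kernel of~\eqref{eq:main}. Since $S(t)$ is not regularizing, we first remove an exponentially small part. Let $J_1=J$ if $J$ is bounded, and $J_1=\min\{J,1\}$ otherwise. Let $J_0=J-J_1$ and $\theta=\int J_1>0$. Replacing $J$ by $J_0$ in~\eqref{eq:main} defines a semigroup $S_0(t)$, of norm at most $e^{-\theta t}$ in every $L^p$. For bounded $J$ it is $e^{-t}I$. The remaining part $S_1(t)=S(t)-S_0(t)$ has a bounded kernel, which we call $p_t(x,y)$.

\begin{teo}\label{thm:kernel}
Assume~\eqref{eq:HJ}. For $t=R^2\ge1$ and $x,y\ge0$,
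\[
\Big|p_t(x,y)-\frac{\phi(x)\phi^\dagger(y)}{xy}G_t(x,y)\Big|\le C\eta(R)\frac{\rho_R(x)\rho_R(y)}R.
\]
For every such $J$, the best constant $C$ at time $t$ stays away from zero as $t\to\infty$.
\end{teo}

To get past $t^{-1/2}$ the profile has to be changed. The right change is to use $\phi$ as the space variable, and to add a term for the skewness of $J$.

\begin{teo}\label{thm:second}
Assume~\eqref{eq:HJ}, \eqref{eq:Hu} and $\int|z|^3J<\infty$. Let $\gamma=\frac1{6\q}\int z^3J$ and
\[
\G_t(x,y)=G_t(x,y)+\frac\gamma2(x-y)\partial_x^2G_t(x,y),\qquad
\mathcal D=D_\q+\frac\gamma2x\,\partial_x^2D_\q.
\]
There is a function $\eta_1(R)=o(R^{-1})$, which is $O(R^{-2})$ if $\int z^4J<\infty$, such that for $t=R^2\ge1$ and $x,y\ge0$
\begin{align}
|p_t(x,y)-\G_t(\phi(x),\phi^\dagger(y))|&\le C\eta_1(R)\frac{\rho_R(x)\rho_R(y)}R,\label{eq:second.k}\\
|u(x,t)+2M\mathcal D(\phi(x),t)|&\le C\big(\eta_1(R)+\ep_0(t)\big)\frac{\rho_R(x)}t.\label{eq:second.u}
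\end{align}
\end{teo}

\noindent\emph{Remark. } For the kernels of~\cite{CEQW} and data with a finite third moment, \eqref{eq:second.u} gives
\[
u(x,t)=-2MD_\q(\phi(x),t)+O\big((1+x)t^{-5/2}\big).
\]

\medskip
\noindent\textsc{The problem for random walks. }
The kernel $K^n(x,y)$ of $K^n$ is the density at time $n$ of a random walk with step density $J$, started at $y$ and killed on leaving $\R_+$. The closest earlier results concern such walks and their lattice counterparts.

Local limit theorems without a rate are due to Caravenna~\cite{Ca}, Vatutin and Wachtel~\cite{VW}, Uchiyama~\cite{Uc}, Doney~\cite{Do}, and Caravenna and Chaumont~\cite{CC}. So the bare convergence under~\eqref{eq:HJ} is to be expected. Grama and Xiao~\cite{GX} proved an approximation by the heat kernel that is uniform in both endpoints. With a moment of order $2+\alpha$, their error factor for lattice walks is $n^{-\alpha/(8(3+\alpha))}\log n$, and they also treat nonlattice walks. Denisov, Tarasov and Wachtel~\cite{DTW1,DTW2} reached the rate $n^{-1/2}$ under a third moment, for distribution functions rather than densities. Expansions to all orders go back to Borovkov~\cite{Bo}, under exponential moments. Under polynomial moments they are proved in~\cite{DTW3,DTW4} for walks started at zero, and by Tarasov~\cite{Ta} for lattice walks with arbitrary endpoints. These expansions are stated separately for different positions of the endpoints, and have logarithmic losses near the boundary.

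Our estimates transfer to discrete time.

\begin{coro}\label{cor:walk}
If $J$ is bounded, then Theorem~\ref{thm:kernel} and, when $\int|z|^3J<\infty$, estimate~\eqref{eq:second.k} hold for $t=n\in\mathbb N$ with $K^n(x,y)$ in place of $p_t(x,y)$.
\end{coro}

A moment of order $2+\alpha$, $0<\alpha\le1$, thus gives the error factor $n^{-\alpha/2}$ for the density, uniformly in both endpoints. We know of no earlier two-sided estimate of this error. We do not treat lattice walks or terms beyond the second, and our constants, unlike those of~\cite{DTW1,DTW2}, depend on $J$ in a nonexplicit way.

\medskip
\noindent\textsc{Method. }
The classical Wiener--Hopf factorization provides a corrector that turns solutions of the heat equation into approximate solutions of~\eqref{eq:main}. This settles the case of smooth data. It also gives a sharp bound for $S(t)-T(t)$ in $L^2$, in the spirit of operator estimates in homogenization; see~\cite{PSSZ}. We join the two estimates by cutting the time interval into three parts, as is customary for conditioned walks; see~\cite{GX}. The quadratic identity used for the second term comes from finite element estimates for nonsmooth data~\cite{Th}. Correcting a diffusion approximation by a shift of the boundary is also an old idea; see~\cite{SY}.

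\medskip
\noindent\textsc{Organization of the paper. }
The stationary solution and the corrector are constructed in Section~2, and Section~3 collects the a priori bounds. The far field is studied in Section~4. The near field is studied in Section~5, where the upper bounds are completed. Section~6 contains the lower bounds and Theorem~\ref{thm:nec}. In Section~7 we obtain the second term, and then pass to discrete time.

\medskip
\noindent\textit{Notations. }
Norms $\|\cdot\|_p$ are taken on $\R_+$, and $\|\cdot\|_{p\to p'}$ are operator norms. Suprema and pointwise bounds are understood up to null sets. We write $\hat f(\xi)=\int e^{-i\xi x}f$ and $\tilde f(\zeta)=\int_0^\infty e^{-\zeta x}f$. Constants depend on $J$, and on $u_0$ when it is involved. Every statement has a daggered version, which we use freely. Note that $\eta$ is nonincreasing and $R\eta(R)$ is nondecreasing, so that $\eta(R)\ge c/R$ for $R\ge1$.

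\section{The stationary problem}

Let $H$ be the density of the first positive value of a random walk started at $0$ with step density $J$. Let $V=\sum_{n\ge0}H^{*n}$ be its renewal measure. We use the following classical facts~\cite[Chapters XI, XII and XVIII]{F}. Under~\eqref{eq:HJ}, $H$ is a probability density on $(0,\infty)$ with finite mean $\mu$, and
\begin{gather}
1-\hat J(\xi)=\big(1-\hat H(\xi)\big)\big(1-\widehat{H^\dagger}(-\xi)\big),\qquad\mu\mu^\dagger=\q,\label{eq:WH}\\
H(z)=\int_{\R_+}J(z+y)\,dV^\dagger(y)\quad(z>0),\qquad \sup_xV([x,x+1])<\infty.\label{eq:ladder}
\end{gather}
If $w$ is in $L^2(\R_+)$ or grows at most linearly, \eqref{eq:WH} means that
\begin{equation}\label{eq:fact}
-Lw(x)=W(x)-\int_0^\infty H^\dagger(z)W(x+z)\,dz,\qquad W=w-H*w.
\end{equation}
For $x\ge0$ we define
\[
\phi(x)=\mu V([0,x]),\qquad r(x)=\phi(x)-x,\qquad b(x)=\frac1\mu\int_x^\infty H.
\]
The function $b$ is a probability density. Integrating $V-H*V=\delta_0$ gives $b*d\phi=1$ in $\R_+$, and hence $b*\phi=x$. Therefore
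\begin{equation}\label{eq:r}
r(x)=\int_0^\infty b(z)\big(\phi(x)-\phi(x-z)\big)\,dz\ge0.
\end{equation}
Together with $\phi(0)=\mu$ and~\eqref{eq:ladder}, this shows that $c(1+x)\le\phi(x)\le C(1+x)$.

\begin{lema}\label{lem:r}
For $R\ge1$,
\begin{gather}
c\eta(R)\le\int_0^\infty(b+b^\dagger)(z)\min\{1,z/R\}\,dz\le C\eta(R),\label{eq:b}\\
r(x)\le C\eta(R)\max\{x,R\},\qquad\int_0^Rx(r+r^\dagger)\,dx\ge cR^3\eta(R).\label{eq:r.bounds}
\end{gather}
\end{lema}

\begin{proof}
By~\eqref{eq:ladder},
\begin{equation}\label{eq:b.formula}
b(z)=\frac1\q\int_z^\infty J(w)\phi^\dagger(w-z)\,dw.
\end{equation}
The integral $\int_0^w\phi^\dagger(w-z)\min\{z,R\}\,dz$ lies between $cw^2\min\{w,R\}$ and $Cw^2(1+\min\{w,R\})$. Integrating against $J$ over $w>0$ and adding the daggered inequalities, we get~\eqref{eq:b}.

By~\eqref{eq:ladder}, $\phi(x)-\phi(x-z)\le C(1+\min\{x,z\})$. Hence \eqref{eq:r} and~\eqref{eq:b} give $r\le CR\eta(R)$ in $[0,R]$. For $x\ge R$ they give $r(x)\le Cx\eta(x)\le Cx\eta(R)$. Finally, since $\phi(x)\ge x$,
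\[
\int_0^Rr=\int_0^\infty b(z)\int_{(R-z)_+}^R\phi(x)\,dx\,dz\ge\frac R2\int_0^\infty b(z)\min\{z,R\}\,dz.
\]
Thus $\int_0^R(r+r^\dagger)\ge cR^2\eta(R)$. By the upper bound for $r$ and $r^\dagger$, half of this lower bound persists on $[\sigma R,R]$, for a small fixed $\sigma>0$.
\end{proof}

Let $g\in C^2(\R_+)$, with $g(0)=0$ and $g',g''$ bounded. We define the corrector $\Phi$ and an averaging operator $B$ by
\[
\Phi g(x)=\int_{[0,x]}g'(x-z)\,d\phi(z),\qquad Bf(x)=\int_0^\infty b^\dagger(z)f(x+z)\,dz.
\]
For an odd Schwartz function $g$ we put $|g|_R=\sum_{j=1}^4R^{j-1}\|g^{(j)}\|_1$. Then $\|g^{(j)}\|_\infty\le R^{-j}|g|_R$ for $0\le j\le3$.

\begin{lema}\label{lem:Phi}
We have $L\Phi g=\q Bg''$ and, for $R\ge1$,
\begin{equation}\label{eq:Phi1}
\|\Phi g-g\|_\infty\le C\eta(R)\big(\|g'\|_1+R\|g''\|_1\big).
\end{equation}
If $g$ is an odd Schwartz function, then
\begin{equation}\label{eq:Phi2}
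\Big|\Phi g(x)-\frac{\phi(x)}xg(x)\Big|\le C\eta(R)\min\Big\{1,\frac{x^2}{R^2}\Big\}|g|_R.
\end{equation}
\end{lema}

\begin{proof}
Let $f=g'1_{\R_+}$. Then $\Phi g-H*\Phi g=\mu f$, and~\eqref{eq:fact} gives
\[
L\Phi g(x)=\mu\int_0^\infty H^\dagger(z)\big(g'(x+z)-g'(x)\big)\,dz=\mu\mu^\dagger Bg''(x).
\]

Since $b*d\phi=1$ in $\R_+$, we have $\Phi g-g=d\phi*F$ with $F=f-b*f$. Write $\operatorname{Var}$ for the total variation on $\R$. By~\eqref{eq:ladder},
\[
\|d\phi*F\|_\infty\le C\sum_{n\ge0}\sup_{[n,n+1]}|F|\le C\big(\|F\|_1+\operatorname{Var}F\big).
\]
If $g'\in L^1$, then $\operatorname{Var}F\le2\operatorname{Var}f\le4\|g''\|_1$ and
\[
\|F\|_1\le\int_0^\infty b(z)\min\{2\|f\|_1,z\operatorname{Var}f\}\,dz.
\]
Now~\eqref{eq:Phi1} follows from~\eqref{eq:b} and $R\eta(R)\ge c$.

For $x\ge R$, \eqref{eq:Phi2} follows from~\eqref{eq:Phi1} and~\eqref{eq:r.bounds}. For $x\le R$ we integrate by parts:
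\[
\Phi g(x)-\frac{\phi(x)}xg(x)=\Big(g'(0)-\frac{g(x)}x\Big)r(x)+\int_0^xg''(x-z)r(z)\,dz.
\]
In $[0,x]$ we have $r\le CR\eta(R)$ and, as $g''(0)=0$, also $|g''|\le xR^{-3}|g|_R$. The estimate follows.
\end{proof}

Taking $g(x)=x$ we find $L\phi=0$. By~\eqref{eq:r.bounds}, $\phi$ solves~\eqref{eq:stat}. Uniqueness is shown in the next section.

\section{Conservation law, mass decay and size estimates}

The operator $L$ is bounded on $L^p(\R_+)$ and on the space of functions that are $O(1+x)$. The semigroup $S(t)$ is positive and contracts every $L^p$. Since $S^\dagger(t)\phi^\dagger=\phi^\dagger$, we have the conservation law
\begin{equation}\label{eq:cons}
\int_0^\infty u(x,t)\phi^\dagger(x)\,dx=M.
\end{equation}
The first bound below is well known for random walks. We derive it from a barrier.

\begin{prop}\label{prop:decay}
For all $t>0$,
\[
S(t)1\le C\rho_{\sqrt t},\qquad\int_0^tS(s)1\,ds\le Ct\rho_{\sqrt t},\qquad 0\le p_t(x,y)\le Ct^{-1/2}.
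\]
\end{prop}

\begin{proof}
For the first bound we may assume that $R=\sqrt t$ is large. Let $g=1-e^{-x/R}$ and $w=\Phi g$. Then $0\le w\le\phi/R$. By Lemma~\ref{lem:Phi}, $|w-g|\le C\eta(R)$ and $-Lw\ge c_0R^{-2}e^{-x/R}$ for some $c_0\in(0,1]$. Hence $R^{-2}w-Lw\ge c_0R^{-2}/2$ for large $R$. As $S(s)1$ is nonincreasing in $s$,
\[
\frac\phi R\ge w=\int_0^\infty e^{-s/R^2}S(s)(R^{-2}w-Lw)\,ds\ge\frac{c_0}{2e}S(R^2)1.
\]
Together with $S(t)1\le1$, this gives the first bound. The second follows by integration.

Every probability density $f$ satisfies
\begin{equation}\label{eq:cf}
1-|\hat f(\xi)|\ge c_f\min\{1,\xi^2\}.
\end{equation}
If $f$ is bounded, then $\hat f\in L^2$, and Fourier inversion yields $\|f^{*n}\|_{L^\infty(\R)}\le Cn^{-1/2}$. We apply this to $f=J_1/\theta$. Expanding the exponentials, we see that $0\le p_t(x,y)\le w_t(x-y)$, where
\[
w_t=e^{-t}\sum_{n\ge1}\frac{t^n}{n!}(J^{*n}-J_0^{*n})
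=e^{-t}\Big(\sum_{m\ge0}\frac{t^m}{m!}J_0^{*m}\Big)*\sum_{n\ge1}\frac{t^n}{n!}J_1^{*n}.
\]
The measure in brackets has mass $e^{(1-\theta)t}$. Therefore
\[
w_t\le Ce^{-\theta t}\sum_{n\ge1}\frac{(\theta t)^n}{n!\sqrt n}\le Ct^{-1/2}.\qedhere
\]
\end{proof}

\noindent\emph{Remark. } The difference $\psi$ of two locally bounded solutions of~\eqref{eq:stat} satisfies $|\psi|\le\sigma\phi+C_\sigma$ for every $\sigma>0$. Thus $|\psi|=|S(t)\psi|\le\sigma\phi+C_\sigma S(t)1$. Letting $t\to\infty$ and then $\sigma\to0$ gives $\psi=0$. In particular, $\phi$ is the stationary solution of~\cite{CEQW} for the kernels considered there.

\medskip
Given $t=R^2\ge1$, we abbreviate $\rho=\rho_R$, $S=S(t)$ and $S_i=S_i(t)$. For an operator $Y$, let $[Y]$ be the best constant in
\[
\Big|\int_0^\infty h\,Yf\Big|\le[Y]\,\|\rho f\|_1\|\rho h\|_1.
\]
For an integral operator this is the supremum of $|Y(x,y)|/(\rho(x)\rho(y))$. Since $\rho\ge1/R$, we have $[Y]\le R^2\|Y\|_{1\to\infty}$.

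\begin{lema}\label{lem:glue}
For $t=R^2\ge1$ and $s\ge0$:

{\rm(a)} $S(s)\rho\le C\rho$ and $[S(s)Y]+[YS(s)]\le C[Y]$. The same holds for $S_1(s)$.

{\rm(b)} $[S_1YS_1]\le CR^{-1}\|Y\|_{2\to2}$.

{\rm(c)} $[S_1(s+2t)-S_1S(s)S_1]\le CR^{-3}$ and $[S_1YS_1-SYS]\le CR^{-3}\|Y\|_{1\to\infty}$.
\end{lema}

\begin{proof}
(a) The weight $\rho$ is comparable to $\min\{1,\phi/R\}$. Moreover $S(s)1\le1$, $S(s)\phi=\phi$ and $0\le S_1(s)\le S(s)$.

(b) Since $S(\cdot)$ and $S_0(\cdot)$ are semigroups,
\begin{equation}\label{eq:semi}
S_1(s+s')=S_1(s)S(s')+S_0(s)S_1(s').
\end{equation}
By Proposition~\ref{prop:decay} and duality, $\|S(t/2)f\|_1\le C\|\rho f\|_1$, and so $\|S_1f\|_1\le C\|\rho f\|_1$. Taking $s=s'=t/2$ in~\eqref{eq:semi}, we also get
\[
\|S_1f\|_\infty\le CR^{-1}\big(\|\rho f\|_1+e^{-\theta t/2}\|f\|_1\big)\le CR^{-1}\|\rho f\|_1.
\]
Hence
\begin{equation}\label{eq:L2}
\|S_1f\|_2\le CR^{-1/2}\|\rho f\|_1.
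\end{equation}
This bound and its daggered version give (b).

(c) By~\eqref{eq:semi}, the first operator is $S_1S(s)S_0+S_0S_1(s+t)$. The second is $-S_0YS-S_1YS_0$. Their norms from $L^1$ to $L^\infty$ are at most $Ce^{-\theta t}$ and $2e^{-\theta t}\|Y\|_{1\to\infty}$, respectively.
\end{proof}

\section{Far-field limit}

At the scale $\sqrt t$ the two semigroups can be compared without weights.

\begin{teo}\label{thm:L2}
For $t\ge1$, $\|S(t)-T(t)\|_{2\to2}\le C\eta(\sqrt t)$.
\end{teo}

\begin{proof}
\textsc{Resolvent bounds. } By~\eqref{eq:HJ} and~\eqref{eq:cf},
\begin{equation}\label{eq:stolz}
|1-\hat J(\xi)|\le C\min\{1,\xi^2\}\le C_0\big(1-|\hat J(\xi)|\big).
\end{equation}
Hence $(-Lw,w)=\frac1{2\pi}\int(1-\hat J)|\hat w|^2$ lies in a sector $|\arg z|\le\vartheta_0<\pi/2$. Fix $\vartheta\in(\pi/2,\pi-\vartheta_0)$. Let $\lambda\ne0$, $|\arg\lambda|\le\vartheta$ and $R=|\lambda|^{-1/2}$. Then
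\[
|((\lambda-L)w,w)|\ge c\int_\R\big(R^{-2}+\min\{1,\xi^2\}\big)|\hat w|^2,
\]
and the same holds for $L^\dagger$. So both $\lambda-L$ and $\lambda-L^\dagger$ are invertible, with inverses of norm at most $CR^2$. Moreover, $w=(\lambda-L^\dagger)^{-1}h$ satisfies
\begin{equation}\label{eq:res}
\int_\R\big(1+R\min\{1,|\xi|\}\big)^2|\hat w|^2\le CR^4\|h\|_2^2.
\end{equation}
Given $f\in L^2$, let $g\in W^{2,2}(\R_+)$ solve $\lambda g-\q g''=f$ with $g(0)=0$. Then
\[
\|g\|_2+R\|g'\|_2+R^2\|g''\|_2\le CR^2\|f\|_2.
\]
We claim that
\begin{equation}\label{eq:claim}
\|(\lambda-L)^{-1}f-g\|_2\le C\eta(R)R^2\|f\|_2.
\end{equation}
For $R\le1$ this follows from the bounds above, so let $R\ge1$.

\textsc{The corrector. } By~\eqref{eq:b}, both $b$ and $b^\dagger$ satisfy
\begin{equation}\label{eq:bhat}
|1-\hat b(\xi)|\le C\eta(R)\big(1+R\min\{1,|\xi|\}\big).
\end{equation}
The function $\tilde b(\zeta)=(1-\tilde H(\zeta))/(\mu\zeta)$ is continuous in $\operatorname{Re}\zeta\ge0$, and $\tilde b(0)=1$. In this half plane $|\tilde H(\zeta)|<1$ for $\zeta\ne0$, and $\tilde H\to0$ at infinity. Therefore
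\begin{equation}\label{eq:binv}
|(1+\zeta)\tilde b(\zeta)|\ge c\qquad\text{for }\operatorname{Re}\zeta\ge0.
\end{equation}
Since $g\in W^{1,2}_0(\R_+)$, the Paley--Wiener theorem gives $v\in L^2(\R_+)$ with $\tilde v=\tilde g/\tilde b$. Then $v-H*v=\mu g'$, so that $Lv=\q Bg''$ as in Lemma~\ref{lem:Phi}. By~\eqref{eq:bhat} and~\eqref{eq:binv}, $|1/\hat b-1|\le C\eta(R)(1+R|\xi|)$. Hence
\[
\|v-g\|_2\le C\eta(R)R^2\|f\|_2.
\]
Now $(\lambda-L)v-f=\lambda(v-g)+\q(g''-Bg'')$. Multiplying by $w=(\lambda-L^\dagger)^{-1}h$ and integrating,
\[
\int_0^\infty\big(v-(\lambda-L)^{-1}f\big)h=\lambda\int_0^\infty(v-g)w+\q\int_0^\infty g''(w-b^\dagger*w).
\]
By~\eqref{eq:res} and~\eqref{eq:bhat}, both terms are bounded by $C\eta(R)R^2\|f\|_2\|h\|_2$. This proves~\eqref{eq:claim}.

\textsc{The semigroups. } Represent $S(t)$ and $T(t)$ as integrals of $e^{\lambda t}$ times their resolvents, along the boundary of $\{|\arg\lambda|\le\vartheta,\ |\lambda|\ge1/t\}$. On this contour $\eta(|\lambda|^{-1/2})\le|t\lambda|^{1/2}\eta(\sqrt t)$. Thus~\eqref{eq:claim} gives
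\[
\|S(t)-T(t)\|_{2\to2}\le C\eta(\sqrt t)\int|e^{\lambda t}|\,|t\lambda|^{1/2}\frac{|d\lambda|}{|\lambda|}\le C\eta(\sqrt t).\qedhere
\]
\end{proof}

\section{Near-field limit}

We begin with smooth data, for which the corrector describes the solution up to the boundary.

\begin{lema}\label{lem:smooth}
Let $g$ be an odd Schwartz function and $R\ge1$. For all $s>0$ we have $|T(s)g|_R\le|g|_R$ and
\[
|S(s)\Phi g-\Phi T(s)g|\le C\eta(R)\frac s{R^2}\,\rho_{\sqrt s}\,|g|_R.
\]
\end{lema}

\begin{proof}
The function $v(\cdot,s)=T(s)g$ is the restriction of an odd solution of the heat equation on $\R$. This gives the first claim, and also $v_{xx}(0,s)=0$. By Lemma~\ref{lem:Phi},
\[
(\partial_s-L)\Phi v=\q(\Phi v_{xx}-v_{xx})+\q(v_{xx}-Bv_{xx}).
\]
The first term is bounded by $C\eta(R)R^{-2}|g|_R$, by~\eqref{eq:Phi1}. So is the second, by~\eqref{eq:b} and
\[
|v_{xx}(x+z,s)-v_{xx}(x,s)|\le2R^{-2}\min\{1,z/R\}|g|_R.
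\]
We conclude with Duhamel's formula and Proposition~\ref{prop:decay}.
\end{proof}

Let $t=R^2\ge1$. For $s\in[t,4t]$, $x,y\ge0$ and $j\ge0$,
\begin{equation}\label{eq:gauss}
|\partial_x^jG_s(x,y)|\le C_jR^{-j-1}\min\{1,y/R\}\,e^{-c(x-y)^2/R^2}.
\end{equation}
When $y\le R$, this follows from
\begin{equation}\label{eq:GD}
G_s(x,y)=-y\int_{-1}^1D_\q(x+\sigma y,s)\,d\sigma.
\end{equation}
For even $j$ the left-hand side of~\eqref{eq:gauss} vanishes at $x=0$, and the bound holds with the additional factor $\min\{1,x/R\}$. We also note that, by Lemma~\ref{lem:r},
\begin{equation}\label{eq:weights}
\frac{\phi(x)}x\min\Big\{1,\frac xR\Big\}\le C\rho(x),\qquad\frac{r(x)}x\min\Big\{1,\frac xR\Big\}\le C\eta(R).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:kernel}]
Let $P(s)$ be the operator with kernel $\phi(x)\phi^\dagger(y)G_s(x,y)/(xy)$, and let $P=P(t)$. By~\eqref{eq:gauss} and~\eqref{eq:weights}, $\|P\|_{1\to\infty}\le C/R$, and the kernel of $P-T(t)$ is bounded by $C\eta(R)R^{-1}e^{-c(x-y)^2/R^2}$. Schur's test and Theorem~\ref{thm:L2} give
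\[
\|S-P\|_{2\to2}\le C\eta(R).
\]

Fix $y$ and $s\in[t,2t]$, and let $g=\phi^\dagger(y)G_s(\cdot,y)/y$. Then $|g|_R\le C\rho(y)/R$. The kernels of $P(s)$ and $P(s+t)$, as functions of $x$, are $\phi g/x$ and $\phi\,T(t)g/x$. By~\eqref{eq:Phi2}, they differ from $\Phi g$ and $\Phi T(t)g$ by at most $C\eta(R)\rho(x)\rho(y)/R$. Lemmas~\ref{lem:smooth} and~\ref{lem:glue}(a) then yield
\[
[SP(s)-P(s+t)]\le C\eta(R)/R.
\]
The transpose of $P(s)$ is $P^\dagger(s)$, so the same bound holds for $[P(s)S-P(s+t)]$. Hence $[SPS-P(3t)]\le C\eta(R)/R$. Finally,
\begin{align*}
S_1(3t)-P(3t)={}&\big(S_1(3t)-S_1SS_1\big)+S_1(S-P)S_1\\
&+(S_1PS_1-SPS)+\big(SPS-P(3t)\big).
\end{align*}
By Lemma~\ref{lem:glue}, each term has norm $[\,\cdot\,]$ at most $C\eta(R)/R$. Replacing $R$ by $\sqrt3R$ changes $\eta$ and $\rho$ by bounded factors, so the estimate is proved for times at least $3$. For times in $[1,3]$ it holds because both kernels are bounded.
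\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
By~\eqref{eq:GD}, the function $F(x,y)=G_t(x,y)/y+2D_\q(x,t)$ vanishes at $x=0$. Taylor's formula in $y$ gives $|\partial_x^jF|\le CR^{-2-j}\min\{1,y^2/t\}$ for $j=0,1$. Thus
\[
|F(x,y)|\le Ct^{-1}\min\{1,x/R\}\min\{1,y^2/t\}.
\]
By~\eqref{eq:weights}, $|Pu_0-U|\le C\ep_0(t)\rho/t$. Since $\|\rho u_0\|_1\le C/R$, we conclude that
\begin{equation}\label{eq:reduction}
|u-U|\le e^{-\theta t}\|u_0\|_\infty+C\big(R\,[S_1-P]+\ep_0(t)\big)\frac\rho t.
\end{equation}
It remains to use $[S_1-P]\le C\eta(R)/R$ and $\eta(R)\rho/t\ge ct^{-2}$.
\end{proof}

\section{Optimality}

By~\eqref{eq:r.bounds}, the profile $U$ carries too much of the conserved quantity~\eqref{eq:cons}. We detect the excess by testing against a wide dipole. The error caused by the tail of $u_0$ turns out to have the same sign, so the two cannot cancel.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
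The upper bound is contained in (i). Note that $M>0$. Let $k\ge1$, to be fixed later. In this proof $R=k\sqrt t$, and $c_1$ and $C$ do not depend on $k$. Consider
\[
h_s(x)=x\Big(1+\frac s{R^2}\Big)^{-3/2}e^{-x^2/(4\q(R^2+s))},\qquad\psi_s(x)=\frac{\phi^\dagger(x)}xh_s(x).
\]
Then $h_s=T(s)h_0$ and $|h_s|_R\le CR$. Let $\chi(x)=x\min\{1,x/R\}$. By~\eqref{eq:Phi2} and Lemma~\ref{lem:smooth},
\[
|\Phi^\dagger h_s-\psi_s|\le C\eta(R)\chi,\qquad
|S^\dagger(t)\Phi^\dagger h_0-\Phi^\dagger h_t|\le C\eta(R)\frac{1+x}k.
\]
Since $\eta(R)\le\eta(\sqrt t)$, we obtain
\begin{equation}\label{eq:test}
\int_0^\infty u(\cdot,t)\psi_0\le\int_0^\infty u_0\psi_t+C\eta(\sqrt t)\Big(\frac1k+\int_0^\infty\big(u_0+u(\cdot,t)\big)\chi\Big).
\end{equation}

For fixed $k$, $\int u_0\chi\to0$ as $t\to\infty$. The functions $f_t(\xi)=\sqrt t\,u(\sqrt t\xi,t)\phi^\dagger(\sqrt t\xi)$ are nonnegative and have integral $M$, by~\eqref{eq:cons}. By (i), they converge locally uniformly in $(0,\infty)$ to $f(\xi)=M\xi^2\Gamma_\q(\xi,1)/\q$, which also has integral $M$. So they converge in $L^1$, and
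\[
\int_0^\infty u(\cdot,t)\chi\le\int_0^\infty f_t(\xi)\min\{1,\xi/k\}\,d\xi\le\frac Ck+o(1).
\]
The last term of~\eqref{eq:test} is thus at most $(C/k+o(1))\eta(\sqrt t)$.

Let $\kappa=(1+k^{-2})^{-3/2}$. We have
\begin{align*}
\int_0^\infty u_0\psi_t&=\kappa M-\kappa\int_0^\infty u_0(y)\phi^\dagger(y)\big(1-e^{-y^2/(4\q(k^2+1)t)}\big)\,dy\\
&\le\kappa M-c_k\ep_0(t),
\end{align*}
with $c_k>0$. On the other hand $\phi\phi^\dagger\ge x^2+x(r+r^\dagger)$, and so
\begin{align*}
\int_0^\infty U(\cdot,t)\psi_0&=\frac M{\q t}\int_0^\infty\phi\phi^\dagger\,\Gamma_\q(x,t)e^{-x^2/4\q R^2}\,dx\\
&\ge\kappa M+c_1M\eta(\sqrt t).
\end{align*}
Here the term $x^2$ contributes exactly $\kappa M$, and the rest is estimated on $[0,\sqrt t]$ by~\eqref{eq:r.bounds}. Subtracting,
\[
\int_0^\infty(U-u)(\cdot,t)\,\psi_0\ge\Big(c_1M-\frac Ck-o(1)\Big)\eta(\sqrt t)+c_k\ep_0(t).
\]
The left-hand side is at most $E(t)t^{-3/2}\int(1+x)\psi_0\le Ck^3E(t)$. We finish by fixing $k$ so large that $C/k\le c_1M/2$.
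\end{proof}

For $u_0=1_{[0,1]}$ we have $\ep_0(t)=O(1/t)=o(\eta(\sqrt t))$. Hence (ii) and~\eqref{eq:reduction} give $\sqrt t\,[S_1-P]\ge c\eta(\sqrt t)$ for large $t$. This completes the proof of Theorem~\ref{thm:kernel}.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Sufficiency follows from Theorem~\ref{thm:main}(i), because $t|U+2MD_\q|\le C\eta(\sqrt t)$ by~\eqref{eq:weights}.

Conversely, assume that the limit holds. Let $m_t$ be the probability measure $e^{-t}\sum_{n\ge0}t^nJ^{*n}/n!$, and let $\bar m_t$ be its image under $x\mapsto x/\sqrt t$. Put $\Psi_s=-AD_{\mathfrak p}(\cdot,s)1_{\R_+}$, a continuous function vanishing at infinity. Rescaling the inequality $u(\cdot,2t)\le m_t*u(\cdot,t)$, we obtain
\[
0<\Psi_2(1)\le(\Psi_1*\bar m_t)(1)+o(1).
\]
So $\bar m_t$ does not converge vaguely to zero.

If $\int z^2J=\infty$, Fatou's lemma gives $t(1-\operatorname{Re}\hat J(\xi/\sqrt t))\to\infty$ for each $\xi\ne0$. The Fourier transform of $\bar m_t$ then tends to zero almost everywhere, and testing against a Gaussian shows that $\bar m_t\to0$ vaguely. If $\int z^2J<\infty$ and $\int zJ\ne0$, then $\bar m_t$ has constant variance and its mean tends to $\pm\infty$, so again $\bar m_t\to0$ vaguely. Therefore~\eqref{eq:HJ} holds.

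Comparing $u$ with the solution with datum $u_01_{[0,n]}$, we now get $A\ge c\int_0^nu_0\phi^\dagger$ with $c$ independent of $n$. This gives~\eqref{eq:Hu}. Clearly $u_0\not\equiv0$, and the sufficiency part identifies $\mathfrak p$ and $A$.
\end{proof}

\section{The second term and discrete time}

Assume that $\int|z|^3J<\infty$. By~\eqref{eq:b.formula}, $a=\int zb$ is finite, and so is $\int z^2b$ if $\int z^4J<\infty$. The factorization~\eqref{eq:WH} reads $1-\hat J(\xi)=\q\xi^2\hat b(\xi)\widehat{b^\dagger}(-\xi)$. Comparing the terms in $\xi^3$, we find
\[
\gamma=a-a^\dagger.
\]
The next lemma is a standard fact of renewal theory; compare~\cite{St}.

\begin{lema}
The measure $\nu=d\phi-dx$ on $\R_+$ has finite total variation and mass $a$. If $\int z^4J<\infty$, then $\int z\,d|\nu|<\infty$.
\end{lema}

\begin{proof}
Let $\beta(x)=\int_x^\infty b$. Then
\[
\tilde\nu=\frac{\tilde\beta}{\tilde b}=\frac{1-\tilde b+\tilde\beta}{\tilde b+(1-\tilde H)/\mu}.
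\]
Let $j=1$ if $\int z^4J<\infty$, and $j=0$ otherwise. The numerator and the denominator of the last fraction are transforms of elements of the convolution algebra $\mathbb C\delta_0\oplus L^1(\R_+,(1+z)^jdz)$. By the Wiener--Gelfand theorem~\cite{GRS}, an element of this algebra is invertible if its transform is bounded away from zero in $\operatorname{Re}\zeta\ge0$. This is true of the denominator, by~\eqref{eq:binv}. So $\nu$ belongs to the algebra, and $\tilde\nu(0)=\int\beta=a$.
\end{proof}

We define
\begin{gather*}
\Theta(x)=(|\nu|+|\nu^\dagger|)\big((x,\infty)\big)+\int_x^\infty z(b+b^\dagger)\,dz,\\
\eta_1(R)=\frac1{R^2}\Big(1+\int_0^R\Theta\Big).
\end{gather*}
The function $\Theta$ is bounded and decreases to zero, and it is integrable if $\int z^4J<\infty$. So $\eta_1$ has the decay stated in Theorem~\ref{thm:second}. Writing $\eta_1=\eta_1(R)$, we have
\begin{equation}\label{eq:Theta}
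\begin{gathered}
|r-a|\le\Theta\le\Theta1_{[0,R]}+R\eta_1,\\
\int_{\R_+}\min\{1,z/R\}\,\big(d|\nu|+zb^\dagger\,dz\big)\le R\eta_1.
\end{gathered}
\end{equation}

\begin{lema}\label{lem:layer}
Let $t=R^2\ge1$ and $F=\Theta1_{[0,R]}$. Then $\int_0^{4t}S(s)F\,ds\le CR^3\eta_1\rho$.
\end{lema}

\begin{proof}
We have $\|F\|_1+\|F\|_\infty\le CR^2\eta_1$. By Proposition~\ref{prop:decay},
\[
S(s)F\le Cs^{-1/2}\|F\|_1+e^{-\theta s}\|F\|_\infty,
\]
so the integral is at most $CR^3\eta_1$.

Next, let $W(x)=\int F(x+z)\,dV^\dagger(z)$ for $x\ge0$, and $w=V*W$. As $F$ is nonincreasing, \eqref{eq:ladder} gives $0\le W\le CR^2\eta_1$. Hence $0\le w\le CR^2\eta_1(1+x)$. By~\eqref{eq:fact}, $-Lw=F$. The integral therefore equals $w-S(4t)w$, which is at most $w$. The two bounds together give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $t=R^2\ge1$. Let $Q(s)$ be the operator with kernel $\G_s(\phi(x),\phi^\dagger(y))$, and let $Q=Q(t)$. Its transpose is $Q^\dagger$, because $\gamma^\dagger=-\gamma$ and $\partial_x^2G=\partial_y^2G$. We write $Z\simeq Z'$ when $[Z-Z']\le C\eta_1/R$. Recall that $r$ and $r^\dagger$ are now bounded, and that $\eta_1\ge R^{-2}$.

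\textsc{Approximate solutions. } Fix $y$, and put $Y=\phi^\dagger(y)$ and $\omega=\rho(y)/R$. For $s\in[t,4t]$ let $g=\G_s(\cdot,Y)=g_0+g_1$, where $g_0=G_s(\cdot,Y)$. Primes denote derivatives in $x$. We have
\[
g|_{x=0}=0,\qquad\partial_sg=\q g''-\q\gamma g_0''',
\]
and, by~\eqref{eq:gauss},
\begin{equation}\label{eq:g}
|g_i^{(j)}|\le C_j\omega R^{-j-i}e^{-c(x-Y)^2/R^2},\qquad|g''|\le C\omega R^{-2}\rho(x).
\end{equation}

For a function $f$ with $f(0)=0$,
\[
(\Phi f-f-rf')(x)=\int_{[0,x]}\big(f'(x-z)-f'(x)\big)\,d\nu(z).
\]
If $|f'|\le A/R$ and $|f''|\le A/R^2$, this is bounded by $CA\eta_1$, by~\eqref{eq:Theta}. If moreover $|f''|\le A\rho/R^2$, it is bounded by $CA\eta_1\rho(x)$. Taking $f=g$, and expanding $g(\phi(x))=g(x+r(x))$ by Taylor's formula, we get
\begin{equation}\label{eq:coord}
|\Phi g-g\circ\phi|\le C\omega\eta_1\rho.
\end{equation}
Taking $f=\partial_sg$, and using~\eqref{eq:Theta} once more for $Bg''$, we get
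\begin{align*}
\Phi\partial_sg&=\partial_sg+\q rg_0'''+O(\omega R^{-2}\eta_1),\\
Bg''&=g''+a^\dagger g_0'''+O(\omega R^{-2}\eta_1).
\end{align*}
Since $\gamma+a^\dagger=a$, it follows that
\[
(\partial_s-L)\Phi g=\q(r-a)g_0'''+O(\omega R^{-2}\eta_1).
\]
By~\eqref{eq:Theta}, this is bounded by $C\omega(R^{-3}\Theta1_{[0,R]}+R^{-2}\eta_1)$. We apply Duhamel's formula, Lemma~\ref{lem:layer}, Proposition~\ref{prop:decay} and~\eqref{eq:coord}. Together with the daggered statement, this gives
\begin{equation}\label{eq:SQ}
SQ(s)\simeq Q(s+t)\simeq Q(s)S\qquad\text{for }s\in[t,3t].
\end{equation}

\textsc{Approximate semigroup property. } We claim that $Q^2\simeq Q(2t)$. Fix also $x$, and put $X=\phi(x)$ and $\omega'=\rho(x)/R$. Let $g$ be as above with $s=t$. Let $f=\G_t(X,\cdot)=f_0+f_1$, where $f_0=G_t(X,\cdot)$. The $f_i$ satisfy~\eqref{eq:g} with $\omega'$ and $X$ in place of $\omega$ and $Y$. By Taylor's formula, the kernel of $Q^2$ at $(x,y)$ is
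\begin{multline*}
\int_0^\infty f(\phi^\dagger(z))g(\phi(z))\,dz\\
=\int_0^\infty\big(f_0g_0+f_1g_0+f_0g_1+r^\dagger f_0'g_0+rf_0g_0'\big)\,dz+O(\omega\omega'/R).
\end{multline*}
By~\eqref{eq:Theta} and~\eqref{eq:g}, replacing $r$ and $r^\dagger$ by $a$ and $a^\dagger$ produces an error $O(\omega\omega'R\eta_1)$. Both errors are $O(\eta_1\rho(x)\rho(y)/R)$. Next, $\int f_0g_0=G_{2t}(X,Y)$. Integrating by parts, with $f_0(0)=g_0(0)=0$,
\begin{align*}
\int_0^\infty(a^\dagger f_0'g_0+af_0g_0')&=\gamma\int_0^\infty f_0g_0',\\
\int_0^\infty(f_1g_0+f_0g_1)&=\frac\gamma2\int_0^\infty\big((X-z)f_0''g_0+(z-Y)f_0g_0''\big)\,dz\\
&=\frac\gamma2(X-Y)\partial_x^2G_{2t}(X,Y)-\gamma\int_0^\infty f_0g_0'.
\end{align*}
These three contributions add up to $\G_{2t}(X,Y)$, and the claim follows.

\textsc{The kernel. } The kernel of $Q-T(t)$ is bounded by $CR^{-2}e^{-c(x-y)^2/R^2}$, and $\eta(R)\le C/R$. So $\|S-Q\|_{2\to2}\le C/R$ by Theorem~\ref{thm:L2}. Lemma~\ref{lem:glue}(b) then gives $S_1(S-Q)^2S_1\simeq0$. We use the identity
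\[
S^2=(S-Q)^2+SQ+QS-Q^2.
\]
By~\eqref{eq:SQ} and the claim, $SQ+QS-Q^2\simeq Q(2t)$. Lemma~\ref{lem:glue} and~\eqref{eq:SQ} now yield
\[
S_1(4t)\simeq S_1S^2S_1\simeq S_1Q(2t)S_1\simeq SQ(2t)S\simeq Q(4t).
\]
Since $\eta_1(R)\le4\eta_1(2R)$, this is~\eqref{eq:second.k} for times at least $4$. For times in $[1,4]$ both kernels are bounded.

\textsc{The solution. } The function $f=\G_t(X,\cdot)$ satisfies $f(0)=0$ and $f'(0)=-2\mathcal D(X,t)$. Moreover, $|f'|\le C\omega'/R$ and $|f''|\le C\omega'\rho/R^2$. Hence
\[
|\G_t(X,Y)+2Y\mathcal D(X,t)|\le C\frac{\rho(x)}t\,Y\min\Big\{1,\frac{(1+y)^2}t\Big\}.
\]
Integrating this and~\eqref{eq:second.k} against $|u_0(y)|$, and adding the exponentially small term $S_0u_0$, we obtain~\eqref{eq:second.u}.
\end{proof}

\noindent\emph{Remark. } If $\gamma=0$ and $u_0$ has a finite second moment, then $\ep_0(t)=o(t^{-1/2})$. Comparing~\eqref{eq:second.u} with $U$, and using $\max|D_\q(\cdot,1)|=1/(\q\sqrt{8\pi e})$, we find
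\[
\lim_{t\to\infty}\sqrt t\,E(t)=\frac{a|M|}{\q^2\sqrt{8\pi e}},\qquad a=\lim_{x\to\infty}(\phi(x)-x).
\]
This applies in particular under the hypotheses of~\cite{CEQW}.

\medskip
We close with the passage to random walks.

\begin{proof}[Proof of Corollary~\ref{cor:walk}]
Let $t=R^2=n$. It suffices to prove that $[K^n-S_1(n)]\le CR^{-3}$, since $R^{-3}\le\eta_1(R)/R$ and $R^{-3}=o(\eta(R)/R)$. We may assume that $n\ge6$.

As $K^m1$ is nonincreasing in $m$,
\[
S(m)1\ge e^{-m}\sum_{j\le m}\frac{m^j}{j!}K^m1\ge cK^m1.
\]
Also $\|K^m\|_{1\to\infty}\le Cm^{-1/2}$. So the proof of~\eqref{eq:L2} gives $\|K^mf\|_2\le Cm^{-1/4}\|\rho_{\sqrt m}f\|_1$ for $m\ge2$.

By~\eqref{eq:stolz}, the numerical range of $K$ in $L^2$ lies in the convex set $\{|1-z|\le C_0(1-|z|)\}$. On this set
\[
|z^m-e^{m(z-1)}|\le Cm|1-z|^2e^{-(m-1)|1-z|/C_0}\le C/m.
\]
Crouzeix's theorem~\cite{Cr} states that, for a polynomial $F$, $\|F(K)\|_{2\to2}$ is at most an absolute constant times the supremum of $|F|$ on the numerical range. It extends to entire $F$ by approximation. As $S_1(m)=S(m)-e^{-m}I$, we get $\|K^m-S_1(m)\|_{2\to2}\le C/m$.

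Write $n=n_1+n_2+n_3$ with $|n_i-n/3|<1$. The operator $S_1(n)-\prod_iS_1(n_i)$ is exponentially small from $L^1$ to $L^\infty$. All the operators involved commute, so $K^n-\prod_iS_1(n_i)$ is a sum of three terms $Z\,(K^{n_i}-S_1(n_i))\,Z'$, where $Z$ and $Z'$ are of the form $K^{n_j}$ or $S_1(n_j)$. As in Lemma~\ref{lem:glue}(b), each term has norm $[\,\cdot\,]$ at most $CR^{-1}n^{-1}$.
\end{proof}

\end{document}
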